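# How long are long hitting times? An exact series test and iterated logarithm laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pawelec and Urbański proved that $\limsup_{r\to0}\tau_{B(y,r)}\,\mu(B(y,r))=\infty$ almost everywhere, for Gibbs measures of expanding maps and every centre $y$. We find the optimal rate of divergence under their hypotheses. The main tool is a necessary and sufficient series test for nested targets. It needs only a logarithmic rate of strong mixing and an approximation property, with no condition on short returns or on the speed of shrinking. We also determine the centres at which the classical Robbins–Siegmund test is valid.

## 1. Results

Let $(X,\mu,T)$ be an ergodic probability preserving system. Put $\tau_B(x)=\inf\{k\ge1:T^kx\in B\}$ and $\mu_B=\mu(\,\cdot\mid B)$. For measurable sets $B_1\supset B_2\supset\cdots$ let
$$H=\{x:\tau_{B_n}(x)\le n\text{ for all large }n\},\qquad q_n=\mu(\tau_{B_n}>n).$$
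The set $H$ is called the eventually always hitting set.

### Previous results

Pawelec and Urbański [PU, Theorem 2] proved the statement in the abstract, without a rate. Sharper results are known in other settings.

* For independent sequences with $\mu(B_n)\to0$ and $n\mu(B_n)\to\infty$, Klass [K] proved that $\mu(H)=1$ if and only if the Robbins–Siegmund series $\sum\mu(B_n)e^{-n\mu(B_n)}$ converges.
* Under a $\psi$-mixing type hypothesis, Kleinbock, Konstantoulas and Richter [KKR] proved that $\mu(H)=1$ if $\sum q_n^{1-\epsilon}/n<\infty$ for some $\epsilon>0$, and that $\mu(H)=0$ if $\sum q_n/n=\infty$.
* The strongest dynamical results I know are due to Holland, Kirsebom, Kunde and Persson [HKKP]. They prove the Robbins–Siegmund test for interval maps with a spectral gap on BV. They assume that $n\mu(B_n)$ is nondecreasing, together with a short return condition that they verify for almost every centre. They also give a version with an extremal index at periodic points. For non-uniformly expanding maps, such as Benedicks–Carleson quadratic maps, their convergence and divergence statements do not match.

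### The general test

Let $\Psi(t)=(1+t)e^{-t}$, with $\Psi(\infty)=0$. Say that a sequence $(t_n)$ **decides** $(B_n)$ if
$$\mu(H)=1\ \text{ when }\sum_n\frac{\Psi(t_n)}n<\infty,\qquad \mu(H)=0\ \text{ when }\sum_n\frac{\Psi(t_n)}n=\infty .$$
For $t_n=n\mu(B_n)\ge1$ this is the Robbins–Siegmund test.

Fix a sub-$\sigma$-algebra $\mathcal F$. Let $\mathcal F_a^b$ be generated by the $T^{-i}\mathcal F$ with $a\le i\le b$, omitting negative $i$ if $T$ is not invertible. Put
$$\alpha(g)=\sup\{|\mu(U\cap V)-\mu(U)\mu(V)|:\ k\ge0,\ U\in\mathcal F_{-\infty}^k,\ V\in\mathcal F_{k+g}^\infty\}.$$
Fix $0<\varepsilon<1$, and set $\eta_n=(\log n)^{-1-\varepsilon}$ and $g_n=\lceil n^{1-\varepsilon}\rceil$. Our mixing hypothesis is
$$\alpha(n)=O(\eta_n).\tag{M}$$
A set $B$ is **$n$-approximable** if some $B'\in\mathcal F_{-g_n}^{g_n}$ satisfies $\mu(\tau_{B\triangle B'}\le n)\le\eta_n$. It suffices that $\mu(B\triangle B')\le\eta_n/n$.

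A family of sets of small positive measure has **indices** $\vartheta(B)$ if, for one constant $C$, each member satisfies $1/C\le\vartheta(B)\le1$ and
$$|\mu_B(\tau_B>k)-\vartheta(B)|\le C\Big(k\mu(B)+\frac1{\log\log(1/\mu(B))}\Big)\quad\text{for all }k\ge\mu(B)^{-1/2}.\tag{1}$$
This is a finite-scale form of O'Brien's formula for the extremal index [O].

**Theorem A.** *Assume (M). Let $B_1\supset B_2\supset\cdots$, with $B_n$ $n$-approximable for all large $n$.*

*(i) We have $\mu(H)=1$ or $\mu(H)=0$ according as*
$$\sum_n\frac{q_n}{n}\log\frac e{q_n}$$
*converges or diverges.*

*(ii) Suppose also that $\mu(B_n)\to0$, that $\vartheta_n\in[0,1]$, and that the sets $B_n$ with $n$ large and $n\mu(B_n)\ge1$ have indices $\vartheta_n$. Then $n\vartheta_n\mu(B_n)$ decides $(B_n)$.*

Taking $B_n=\{Z_0>u_n\}$ with $u_n$ nondecreasing extends Klass's theorem to every stationary sequence $(Z_i)$ satisfying (M). Part (i) is false if (M) is weakened to $\alpha(n)=O(1/\log n)$; see Section 6.

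Our hypotheses are not formally comparable with the abstract hypotheses of [KKR] or [HKKP]. They cover the three examples of [KKR], and in Section 6 we close the gap in [HKKP] for maps with Young towers.

### Expanding maps

Now take the setting of [PU]. Thus $(X,\rho)$ is an infinite compact metric space, and $T$ is open, topologically transitive, Lipschitz and distance expanding. The measure $\mu$ is the equilibrium state of a Hölder potential $f$.

Put $w_k(y)=\exp(S_kf(y)-kP(f))$. The usual extremal index (cf. [FFT]) is
$$\theta(y)=\begin{cases}1-w_p(y)&\text{if $y$ has minimal period }p,\\ 1&\text{if $y$ is not periodic.}\end{cases}$$

Let $\partial_sB$ be the set of points at distance at most $s$ from both $B$ and $X\setminus B$. A set $R\subset(0,1)$ with $\inf R=0$ is **regular at $y$** if, for some $C$ and some $\beta>1$,
$$\mu(\partial_sB(y,r))\le C(\log 1/s)^{-\beta}\qquad(r\in R,\ 0<s<1/2).$$
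Every $y$ has a regular set of Lebesgue density one at $0$. All of $(0,1)$ is regular at every $y$ if $X$ lies in a line or a circle, if $\rho$ is an ultrametric, or if $\mu$ has bounded density on a closed Riemannian manifold (Lemma 4).

Let $N_R(r)$ be the number of intervals $(2^{-k-1},2^{-k}]$ that contain $\mu(B(y,s))$ for some $s\in R$ with $s\ge r$. Write $E_r(x)=\tau_{B(y,r)}(x)\,\mu(B(y,r))$.

**Theorem B.** *Let $y\in X$ be arbitrary. Each statement below holds for $\mu$-a.e. $x$.*

*(i) If $R$ is regular at $y$, then*
$$\limsup_{R\ni r\to0}\frac{E_r(x)}{\log N_R(r)}=\frac1{\theta(y)}.$$

*(ii) With no further hypothesis,*
$$\limsup_{r\to0}\frac{E_r(x)}{\log\log\log(1/r)}\ge\frac1{\theta(y)}\ge1 .$$
*There is an example in which this upper limit equals $1$.*

*(iii) If $\mu(B(y,2r))\le(\log1/r)^K\mu(B(y,r))$ for some $K$ and all small $r$, then*
$$\limsup_{r\to0}\frac{E_r(x)}{\log\log(1/r)}\ge\frac1{\theta(y)},$$
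*with equality if $(0,1)$ is regular at $y$.*

The doubling hypothesis in (iii) holds for $\mu$-a.e. $y$ when $X$ lies in a Euclidean space. For subshifts of finite type with the usual metric and for $C^2$ expanding circle maps, Gibbs measures are doubling. In these cases (iii) is an equality at every centre.

**Theorem C.** *Let $R$ be regular at $y$. Consider $B_n=B(y,r_n)$, where $r_n\in R$ is nonincreasing and tends to $0$. Put $\vartheta(r)=\mu_{B(y,r)}\big(\tau_{B(y,r)}>\log(1/r)\big)$.*

*(i) The sequence $n\vartheta(r_n)\mu(B_n)$ always decides $(B_n)$.*

*(ii) The sequence $n\theta(y)\mu(B_n)$ decides $(B_n)$ if $y$ is periodic, or if*
$$\sup_{p\ge1}\ w_p(y)\log\log\Big(3+\frac1{\rho(T^py,y)}\Big)<\infty.\tag{D}$$

*(iii) Suppose $y$ is not periodic, (D) fails, and $\log N_R(r)\sim\log\log(1/r)$. Then there is such a sequence $(r_n)$ with $n\mu(B_n)\to\infty$ and $\sum\mu(B_n)e^{-n\mu(B_n)}<\infty$, but $\mu(H)=0$.*

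*The nonperiodic points at which (D) fails form a residual set of Hausdorff dimension zero.*

For the doubling map, for example, the Robbins–Siegmund test is valid for all sequences at a nonperiodic centre if and only if (D) holds, although every such centre has extremal index $1$.

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Tails of hitting times

Assume (M) in Sections 2–4. For a set $B$ write
$$Q(v)=\mu(\tau_B>v),\qquad \gamma=\gamma(B)=\min\{k\in\mathbb N:Q(k)\le1/e\}\in\mathbb N\cup\{\infty\}.$$
Put $\ell=\lceil n/\log n\rceil$. The next lemma is a form of the standard blocking argument; compare [AS].

**Lemma 1.** *The following hold for large $n$, uniformly over $n$-approximable sets $B$.*

*(a) If $\Gamma\ge\max(\gamma,\ell)$ is an integer, then $Q(v)\le e^{2-v/\Gamma}+C\eta_n$ for all $v\le n$.*

*(b) If $\ell\le\gamma\le n$, then $Q(n)\ge e^{-1-n/\gamma}-C\eta_n$.*

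*(c) Put $t=n/\gamma$ and $t^*=n(1-Q(\ell))/\ell$. If $\min(t,t^*)\le(\log n)^{1/3}$, then $|t-t^*|\le C$.*

*Proof.* Write $\eta=\eta_n$ and $G=3g_n$. Outside a set of measure $4\eta$, the visits to $B$ and to $B'$ at times $1,\dots,4n$ coincide. Also $\alpha(g_n)=O(\eta)$. So for integers $s,v\ge0$ with $s+v\le3n$,
$$\mu\big(\{\tau_B>s\}\cap T^{-(s+G)}\{\tau_B>v\}\big)=Q(s)Q(v)+O(\eta).\tag{2}$$
The left side is at least $Q(s+G+v)$. Iterating, when $Q(s)<1$ and $k(s+G)\le n$ we get
$$Q(k(s+G))\le Q(s)^k+\frac{C\eta}{1-Q(s)}.\tag{3}$$

For (a), we may assume $v\ge0$. Take $s=\Gamma$ and $k=\lfloor v/(\Gamma+G)\rfloor$ in (3). Since $nG/\ell^2\le1$, we have $k\ge v/\Gamma-2$.

Next suppose $\gamma\ge\ell$, and put $u=1-Q(G)$. If $u>0$, apply (3) with $s=G$ and $k=\lfloor\ell/(3G)\rfloor$:
$$1/e<Q(2kG)\le e^{-uk}+C\eta/u\le(1/k+C\eta)/u.$$
Hence $u=O(\eta)$. Inserting or deleting a block of $G$ times changes an avoidance probability by at most $u$. Therefore (2) gives
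$$Q(s+v)=Q(s)Q(v)+O(\eta)\qquad(s+v\le3n).\tag{4}$$
If $\gamma<\infty$, then also $Q(\gamma)=1/e+O(\eta)$, because $Q(\gamma-1)-Q(\gamma)\le\mu(B)\le u$.

For (b), induction with (4) gives $Q(k\gamma)=e^{-k}+O(\eta)$ for $k\gamma\le2n$, since the errors form a geometric series. Take $k=\lceil n/\gamma\rceil$.

For (c), first let $\gamma>n$, so that $t<1$. With $k=\lfloor n/\ell\rfloor\le\log n$, (4) gives $1/e<Q(\ell)^k+o(1)$. Hence $t^*=O(1)$.

Now let $\gamma\le n$. Since $1-1/e\le1-Q(\gamma)\le\lceil\gamma/\ell\rceil(1-Q(\ell))$, we have $t^*\ge c\min(t,\log n)$. The hypothesis thus gives $t\le C(\log n)^{1/3}$, and in particular $\gamma\ge\ell$. With $k=\lfloor\gamma/\ell\rfloor\le\log n$, (4) yields
$$Q(\ell)^{k+1}-Ck\eta\le1/e\le Q(\ell)^k+Ck\eta .$$
As $k\eta=o(1)$, we obtain $-\log Q(\ell)=1/k+O(k^{-2}+\eta)$. So $1-Q(\ell)=\ell/\gamma+O(\ell^2/\gamma^2+\eta)$, and
$$t^*=t+O(t^2/\log n+\eta\log n)=t+o(1).\qquad\blacksquare$$

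**Lemma 2.** *Let $B$ be an $n$-approximable member of a family with indices, with $n$ large and $\mu(B)$ small. If $1\le n\mu(B)\le(\log n)^{1/4}$, then*
$$n/\gamma=n\vartheta(B)\mu(B)\big(1+O(1/\log\log n)\big)+O(1).$$
*If $n\mu(B)>(\log n)^{1/4}$, then $n/\gamma\ge c(\log n)^{1/4}$.*

*Proof.* Invariance gives $Q(k)-Q(k+1)=\mu(B\cap\{\tau_B>k\})$. Hence
$$t^*=n\mu(B)\cdot\frac1\ell\sum_{k=0}^{\ell-1}\mu_B(\tau_B>k).$$
In the first case, (1) shows that all but $O(\sqrt n)$ summands equal $\vartheta(B)+O(1/\log\log n)$. In the second case, (1) and monotonicity in $k$ show that the summands with $k\le c/\mu(B)$ are bounded below. So $t^*\ge c\min(n\mu(B),\log n)$. In both cases Lemma 1(c) finishes the proof. ∎

## 3. Proof of Theorem A

First recall that $\mu(H)\in\{0,1\}$, as observed in [KKP, KKR]. If $\mu(\bigcap B_n)>0$, then $\mu(H)=1$ by ergodicity. Otherwise $H\setminus T^{-1}\bigcap B_n\subset T^{-1}H$, so $H$ is invariant modulo null sets.

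Put $\gamma_n=\gamma(B_n)$. This sequence is nondecreasing.

### Step 1. It suffices to show that $t_n=n/\gamma_n$ decides $(B_n)$

Let $L_n=(1+\varepsilon/2)\log\log n$. Then $\sum\Psi(L_n)/n<\infty$, and $e^{-b}\Psi(t)\le\Psi(t+b)\le\Psi(t)$ for $b\ge0$. So the series for $(t_n)$ and $(t'_n)$ converge together whenever
$$\min(t_n,L_n)-\min(t'_n,L_n)=O(1).\tag{5}$$

For (i), take $t_n'=\log(1/q_n)$. If $\gamma_n>n$, both numbers lie in $[0,1]$. Otherwise Lemma 1(a),(b) gives $q_n+e^{-L_n}\asymp e^{-t_n}+e^{-L_n}$; when $\gamma_n<\ell$, both $q_n$ and $e^{-t_n}$ are $O(\eta_n)$. So (5) holds.

For (ii), take $t'_n=n\vartheta_n\mu(B_n)$. If $n\mu(B_n)\ge1$, then (5) follows from Lemma 2. Otherwise both numbers are at most $2$, since $1-Q(k)\le k\mu(B_n)$.

### Step 2. Discretisation

Suppose $\gamma_n>n$ for infinitely many $n$. For these $n$ we have $q_n>1/e$, so $\mu(H)=0$. Also $t_m\le2$ for $n\le m\le2n$, so the series diverges.

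We may therefore assume $\gamma_n\le n$ for large $n$. Put
$$\tilde\gamma_n=\max\Big(\gamma_n,\Big\lceil\frac n{2\log\log n}\Big\rceil\Big),\qquad\tilde t_n=n/\tilde\gamma_n\in[1,2\log\log n].$$
The sequence $\tilde\gamma_n$ is eventually nondecreasing, and $t'_n=\tilde t_n$ satisfies (5). Lemma 1(a) applies with $\Gamma=\tilde\gamma_n$. Moreover
$$q_n\ge e^{-1-\tilde t_n}-C\eta_n .\tag{6}$$
This is Lemma 1(b) if $\tilde\gamma_n=\gamma_n$. Otherwise it is trivial, since $e^{-\tilde t_n}=O(\eta_n)$.

Following an idea of Klass, we use an adapted subsequence. Take $\nu_1$ large and define
$$\Gamma_i=\tilde\gamma_{\nu_i},\qquad\nu_{i+1}=\nu_i+\Gamma_i\le2\nu_i,\qquad s_i=\nu_i/\Gamma_i,\qquad a_i=e^{-s_i}.$$
Only $O(\log j)$ of the $\nu_i$ lie in $[2^j,2^{j+1})$. Hence
$$\sum_i\eta_{\nu_i}(\log\log\nu_i)^2<\infty.\tag{7}$$
For $\nu_i\le n<\nu_{i+1}$ we have $s_{i+1}-1\le\tilde t_n\le s_i+1$ and $(1+\tilde t_n)/n\le2/\Gamma_i$. Thus
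$$\frac{a_i}e\le\frac{\Gamma_i}{\nu_{i+1}}\Psi(s_i+1)\le\sum_{\nu_i\le n<\nu_{i+1}}\frac{\Psi(\tilde t_n)}n\le2e\,a_{i+1}.$$
It remains to prove that $\mu(H)=1$ if and only if $\sum a_i<\infty$.

### Step 3. If $\sum a_i<\infty$, then $\mu(H)=1$

If $\tau_{B_n}>n$ for some $n\in[\nu_i,\nu_{i+1}]$, then $\tau_{B_{\nu_{i+1}}}>\nu_i$. By Lemma 1(a), this event has measure at most $e^3a_{i+1}+C\eta_{\nu_{i+1}}$. Apply (7) and the Borel–Cantelli lemma.

### Step 4. If $\mu(H)=1$, then $\sum a_i<\infty$

Let $B_n'$ be the approximating sets, and put $A_i=\{\tau_{B'_{\nu_i}}>\nu_i\}$. By (7) and $\mu(H)=1$, almost every point lies in only finitely many $A_i$. Choose $I$ with $\mu(\bigcup_{i\ge I}A_i)\le e^{-6}$. From now on all indices are at least $I$.

Write $g=g_{\nu_l}$. For an integer $0\le v\le\nu_l$ and $U\in\mathcal F_{-\infty}^{v+g}$, we have
$$\mu(U\cap A_l)\le\mu(U)\,e^{3-(\nu_l-v)/\Gamma_l}+C\eta_{\nu_l}.\tag{8}$$
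Indeed, $A_l$ is contained in the event that $B'_{\nu_l}$ is not visited during $(v+3g,\nu_l]$. That event lies in $\mathcal F_{v+2g}^\infty$. So (8) follows from (M), Lemma 1(a) and $3g\le\Gamma_l$.

Call a pair $i<l$ *far* if $\nu_i\le\Gamma_l$, and *near* otherwise. Put
$$D_l=A_l\setminus\bigcup_{i:\ (i,l)\text{ far}}A_i .$$
Then $D_i\cap D_l=\emptyset$ for far pairs. Apply (8) to the removed union, with $v=\Gamma_l$. Together with (6), this gives
$$\mu(D_l)\ge(e^{-1}-e^{-2})a_l-C\eta_{\nu_l}.\tag{9}$$
The whole distant past thus costs only one mixing error. This is why a logarithmic rate suffices.

Lemma 1(a) gives $\mu(A_i)\le e^2a_i+C\eta_{\nu_i}$. For a near pair, with $L=\log\log\nu_l$, we have $\nu_i\ge\nu_l/(2L)$ and $\Gamma_i\ge\nu_l/(4L^2)$. So $\eta_{\nu_i}\le C\eta_{\nu_l}$, and each $l$ has at most $4L^2$ near predecessors. By (8) with $v=\nu_i$,
$$\mu(D_i\cap D_l)\le Cb_{il}+C\eta_{\nu_l},\qquad b_{il}=\exp\Big(-s_i-\frac{\nu_l-\nu_i}{\Gamma_l}\Big).$$
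By (7), the error terms have a finite sum over all near pairs. We split these pairs into three classes.

1. Suppose $\Gamma_l\le2\Gamma_i$. Since $\nu_l-\nu_i\ge(l-i)\Gamma_i$, we have $b_{il}\le a_ie^{-(l-i)/2}$. The sum over $l$ is at most $2a_i$.

2. Suppose $\Gamma_l>2\Gamma_i$ and $\nu_l\le2\nu_i$. Then
$$b_{il}\le a_le^{-s_i/2}\le2a_l/s_i\le4a_l\Gamma_i/\nu_l .$$
The sum over $i$ is at most $4a_l$.

3. In the remaining case $\nu_l>2\nu_i$. Using $\Gamma_l<\nu_i$,
$$b_{il}\le a_ie^{-s_l/2}\le8a_i\frac{\Gamma_l^2}{\nu_l^2}\le16a_i\nu_i\Big(\frac1{\nu_l}-\frac1{\nu_{l+1}}\Big).$$
The sum over $l$ is at most $16a_i$.

Let $S=\sum_{l=I}^Ja_l$ and $Z=\sum_{l=I}^J\mathbf 1_{D_l}$. With constants independent of $J$, we have shown
$$\int Z\,d\mu\ge S/5-C,\qquad\int Z^2\,d\mu\le CS+C.$$
Since $(\int Z)^2\le\int Z^2$, the sums $S$ are bounded. This proves Theorem A. ∎

## 4. A general iterated logarithm law

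We shall use the following estimate twice. If $0<u_k\le1$ and the integers $n_k$ satisfy $n_{k+1}\ge2n_k$ and $n_ku_k\ge1$, then
$$\sum_{n_k\le n<n_{k+1}}\frac{\Psi(nu_k)}n\asymp\sum_{n_k\le n<n_{k+1}}u_ke^{-nu_k}\asymp e^{-n_ku_k}.\tag{10}$$

**Proposition 3.** *Assume (M). Let $R\subset(0,1)$ with $\inf R=0$. Let the sets $B_r$, $r\in R$, increase with $r$ and have positive measures tending to $0$ as $r\to0$. Suppose they are all $n$-approximable for every $n\ge n_0$, and have indices tending to $\theta$. Define $N_R$ from the numbers $\mu(B_r)$ as in Section 1. Then*
$$\limsup_{R\ni r\to0}\frac{\tau_{B_r}\,\mu(B_r)}{\log N_R(r)}=\frac1\theta\quad\text{a.e.}$$

*Proof.* For $B=B_r$ take $n=\lceil\mu(B)^{-1}(\log1/\mu(B))^{1/5}\rceil$. Lemma 2 gives
$$\gamma(B_r)\mu(B_r)\to1/\theta.\tag{11}$$
Since $N_R(r)\le1+\log_2(1/\mu(B_r))$, Lemma 1(a) gives
$$\mu(\tau_{B_r}>v)\le e^{2-v/\gamma(B_r)}+CN_R(r)^{-1-\varepsilon}\qquad(v\le n).\tag{12}$$

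*Upper bound.* Fix $\zeta>1$. Split $\{r\in R:N_R(r)=i\}$ into boundedly many parts, on each of which $\mu(B_r)\in[m,\zeta m]$ for some $m$. If $r$ lies in such a part and $\tau_{B_r}\mu(B_r)>\zeta^3\theta^{-1}\log i$, then
$$\tau_{B_r}>v:=\frac{\zeta^2\log i}{\theta m}.$$
For large $i$ we have $v\le n$ and, by (11), $v/\gamma(B_r)\ge\zeta\log i$. The events $\{\tau_{B_r}>v\}$ are monotone in $r$. By (12), their union over the part has measure at most $e^2i^{-\zeta}+Ci^{-1-\varepsilon}$. Apply Borel–Cantelli and let $\zeta\downarrow1$.

*Lower bound.* Choose $V_k=B_r$ with $N_R(r)=3k$. Then $\mu(V_{k+1})\le\mu(V_k)/4$. By (11), the integers $n_k=\lceil\gamma(V_k)\log k\rceil$ eventually satisfy $n_{k+1}\ge2n_k$.

Use the target $V_k$ at the times $n_k\le n<n_{k+1}$. By Section 3, the numbers $n/\gamma(V_k)$ decide this sequence of targets. By (10), their series diverges like $\sum1/k$. So almost surely $\tau_{V_k}>\gamma(V_k)\log k$ infinitely often. Now use (11). ∎

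## 5. Proofs of Theorems B and C

### Standard facts

We use the following from [PrU, Chapters 4–5]; see also [PU, Section 2].

By adding a constant and a Hölder coboundary to $f$, we may assume that $P(f)=0$ and that the operator $\mathcal L\psi(z)=\sum_{Tx=z}e^{f(x)}\psi(x)$ satisfies
$$\mathcal L1=1,\qquad\mu(U\cap T^{-k}V)=\int_V\mathcal L^k\mathbf 1_U\,d\mu .$$
This changes $w_k$ by a bounded factor and affects neither $\theta$ nor (D). There are $\delta,a>0$ and $\Lambda\ge\lambda>1$, where we take $\delta<1/2$ and $\Lambda\ge e$, with the following properties.

* **(G1)** $T$ is $\Lambda$-Lipschitz and expands distances at most $\delta$ by a factor of at least $\lambda$. The inverse branch $T_x^{-k}$, defined on $B(T^kx,\delta)$, is a $\lambda^{-k}$-contraction. Branches belonging to different $x\in T^{-k}z$ have disjoint images.
* **(G2)** $\mu(T_x^{-k}B(T^kx,\delta))\asymp w_k(x)$ and $\mu(B(x,r))\le Cr^a$.
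* **(G3)** $X$ splits into cyclically permuted clopen sets $X_0,\dots,X_{d-1}$ on which $T^d$ is topologically mixing. The system $(X_0,T^d,d\cdot\mu|_{X_0})$ has a Markov partition with exponentially decaying $\alpha$ and exponentially shrinking cylinders.
* **(G4)** Periodic points are dense, and $T^p$ has at most $C^p$ fixed points.

From (G1), (G2) and the boundedness of $f$, there are $\kappa<1$ and $b>0$ with
$$w_k\le C\kappa^k,\qquad cr^b\le\mu(B(x,r))\le Cr^a\quad(0<r<1).\tag{13}$$
In particular $\theta(y)>0$.

### Regular radii

The idea of discarding a sparse set of radii comes from [PU, PUZ].

**Lemma 4.** *Every $y$ has a regular set $R$ with $\operatorname{Leb}((0,t)\setminus R)=O(t^2)$. In the three cases listed in Section 1, $(0,1)$ is regular at every $y$.*

*Proof.* Let $\sigma$ be the law of $\rho(y,\cdot)$ under $\mu$. Then $\mu(\partial_sB(y,r))\le\sigma[r-s,r+s]$. Put
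$$R=\{r\in(0,1):\sigma[r-s,r+s]\le sr^{-2}\text{ for all }s>0\}.$$
The Hardy–Littlewood maximal inequality on the line gives the bound on $(0,t)\setminus R$. For $r\in R$, the quantity $\sigma[r-s,r+s]$ is at most $s^{1/2}$ if $s\le r^4$. Otherwise it is at most $Cs^{a/4}$, by (13).

In a line or a circle, the annulus is covered by two intervals of length $2s$, so its measure is $O(s^a)$. For an ultrametric, $\partial_sB(y,r)$ is empty if $s<r$ and lies in $B(y,3s)$ otherwise. On a closed Riemannian manifold the annulus has volume $O(s)$. ∎

### Short returns

Fix $y$ and a regular $R$. Write $d_k=\rho(T^ky,y)$ and $k_0=\lfloor\log(1/r)/(2\log\Lambda)\rfloor$.

**Lemma 5.** *For small $r\in R$ and $B=B(y,r)$, the following hold.*

*(a) $\mu_B(\tau_B>k)=\vartheta(r)+O(k\mu(B)+r^c)$ for all $k\ge k_0$.*

*(b) If $y$ is periodic, then $\vartheta(r)=\theta(y)+O(r^c)$.*

*(c) If $y$ is not periodic, let $p(r)$ be the least $k\ge1$ with $B\cap T^{-k}B\ne\emptyset$. Then $p(r)\to\infty$ and $1-\vartheta(r)\le Cw_{p(r)}(y)+Cr^c$.*

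*(d) If $\lambda^p\ge2$, $p\le k_0$ and $d_p\le r$, then $1-\vartheta(r)\ge w_p(y)/2$.*

*Proof.* For $k\le k_0$ we have $\operatorname{diam}T^kB\le2\sqrt r<\delta$. So $T^k$ is injective on $B$. Hölder continuity gives $w_k(x)=w_k(y)(1+O(r^c))$ on $B$. Hence
$$\mathcal L^k\mathbf 1_B\le2w_k(y)\qquad(k\le k_0).\tag{14}$$
For every $k$, the Lipschitz bound gives
$$B\cap T^{-k}B\ne\emptyset\ \Longrightarrow\ d_k\le(1+\Lambda^k)r.\tag{15}$$

(a) For $k>k_0$, (13), (14) and $\mathcal L1=1$ give $\mathcal L^k\mathbf 1_B\le Cr^c$. By (G1), (G2) and regularity, we also have
$$\mathcal L^k\mathbf 1_B(z)\le C\sum_{x\in B\cap T^{-k}z}\mu(T_x^{-k}B(z,\delta))\le C\mu(B\cup\partial_{\delta\lambda^{-k}}B)\le C\mu(B)+Ck^{-\beta}.$$
Now $\sum_k\min(r^c,k^{-\beta})=O(r^{c(1-1/\beta)})$. After decreasing $c$, we get
$$\mu_B(k_0<\tau_B\le k)=O(k\mu(B)+r^c).$$
Apply this to $k$ and to $\lfloor\log(1/r)\rfloor\ge k_0$, and use (13).

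(b) Let $p$ be the minimal period. Suppose $x\in B\cap T^{-k}B$ with $1\le k\le k_0$. By (15), $d_k\le2\sqrt r$, so $p$ divides $k$. The distance $\rho(T^jx,T^jy)$ is nondecreasing for $j\le k_0$, so $T^px\in B$. Thus $B\cap\{\tau_B\le k_0\}=B\cap T^{-p}B$.

Since $T_y^{-p}B\subset B$, we have $\mathcal L^p\mathbf 1_B=w_p(y)(1+O(r^c))$ on $B$. Integrate over $B$ and use (a) with $k=k_0$.

(c) By (15), $p(r)\to\infty$. For $k\ge p$ we have $w_k(y)\le C\kappa^{k-p}w_p(y)$. Sum (14) over $p(r)\le k\le k_0$ and use (a).

(d) If $z\in B$, then $\rho(z,T^py)<2r$, so $T_y^{-p}z\in B$. Hence $\mathcal L^p\mathbf 1_B\ge w_p(y)/2$ on $B$. ∎

The small balls with radii in $R$ therefore have indices $\vartheta(r)$, and $\vartheta(r)\to\theta(y)$.

### Proof of B(i) and C(i)

First let $d=1$. Let $\mathcal F$ be generated by the Markov partition, and choose $\varepsilon$ with $\beta(1-\varepsilon)>1$. Let $B'$ be the union of the atoms of $\mathcal F_0^{g_n}$ that meet $B=B(y,r)$. Regularity gives
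$$\mu(B\triangle B')\le Cg_n^{-\beta}\le\eta_n/n$$
for large $n$, uniformly in $r\in R$. Proposition 3 gives B(i). Theorem A(ii) gives C(i), and gives the same conclusion for any other choice of indices.

Now let $d>1$, with $y\in X_0$, and apply this argument to $(X_0,T^d,d\cdot\mu|_{X_0})$. Hitting times of small balls are divided by $d$, and measures are multiplied by $d$. Indices for $T$ remain indices for $T^d$, and $\log N_R$ changes by $O(1)$. This gives B(i) on $X_0$. It extends to $X$, since the upper limit is the same at $x$ and at $Tx$ unless $Tx=y$.

For C(i), consider the $d$ target sequences $(B_{dk+j})_k$, $0\le j<d$, for $T^d$. By Section 3, each is decided by $k/\gamma(B_{dk+j})$, with $\gamma$ computed for $T^d$. These $d$ series converge together, because $\gamma$ is monotone and shifting $k$ by one changes $k/\gamma$ by at most $1$.

By Theorem A(ii), the $j$-th series converges exactly when the part $n\equiv j\pmod d$ of $\sum\Psi(n\vartheta(r_n)\mu(B_n))/n$ converges. Finally, $H\cap X_0$ is the eventually always hitting set for $j=d-1$, and $\mu(H)\in\{0,1\}$. This argument also works for any choice of indices. ∎

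### Proof of B(ii) and B(iii)

Take $R$ from Lemma 4, or $R=(0,1)$ if that set is regular. Then $R$ meets $[r/2,r]$ for all small $r$. By (13), $N_R(r)\le C\log(1/r)$.

Choose $A>b/a$, a small $r_1\in R$, and $r_{j+1}\in R\cap[r_j^A/2,r_j^A]$. By (13), the measure of the ball drops by at least a factor $2$ at each step. Hence $N_R(r)\ge c\log\log(1/r)$, and B(i) gives the inequality in B(ii).

Under the hypothesis of B(iii), choose instead $r_j\in R\cap[2^{-j-1},2^{-j}]$. The numbers $-\log_2\mu(B(y,r_j))$ are at least $aj-C$ and have increments $O(\log j)$. So $N_R(r_j)\ge cj/\log j$. Thus $\log N_R(r)\sim\log\log(1/r)$, and B(iii) follows from B(i).

If $X$ lies in a Euclidean space, a cover by $r/2$-balls with $r/2$-separated centres gives
$$\int\frac{\mu(B(y,4r))}{\mu(B(y,r))}\,d\mu(y)\le C.$$
Markov's inequality and Borel–Cantelli along $r=2^{-j}$ then give the hypothesis of B(iii) for almost every $y$; compare [BS].

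*The example in B(ii).* Take the full shift on $\{0,1\}^{\mathbb N}$ with the fair coin measure. For a word $v$ and a position $j$ with $v_j=1$, let $m_j$ be the number of consecutive zeros immediately before $j$. Let $\psi(v)$ be the maximum of $|v|$ and all the numbers $j+3m_j$. For every letter $i$,
$$|v|\le\psi(v)\le4|v|,\qquad\psi(v)\le\psi(vi),\qquad1\le\psi(iv)-\psi(v)\le4.$$
Define $\rho(x,x')=2^{-\psi(x\wedge x')}$, where $x\wedge x'$ is the longest common prefix. This is an ultrametric inducing the product topology. The shift is $16$-Lipschitz and at least doubles all distances less than $1$.

Let $y$ have ones exactly at the positions $1,2,4,8,\dots$. For $k\ge2$ and $2^k\le n<2^{k+1}$ we have $\psi(y|_n)=5\cdot2^{k-1}-3$. So the small balls about $y$ are exactly the cylinders of length $2^k$, with $2^k\asymp\log(1/r)$. Hence $\log N_{(0,1)}(r)\sim\log\log\log(1/r)$. By Lemma 4 and B(i), the upper limit in B(ii) equals $1$. ∎

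### Proof of C(ii)

It suffices to show that $|\vartheta(r)-\theta(y)|=O(1/\log\log(1/r))$. By (13), the constant $\theta(y)$ is then a valid choice of indices.

For periodic $y$ this is Lemma 5(b). Otherwise put $p=p(r)$. By (15),
$$\log\log(1/r)\le\log\log(3+1/d_p)+Cp.$$
By (D) and (13), $w_p(y)\log\log(1/r)$ is bounded. Apply Lemma 5(c). ∎

### Proof of C(iii)

Choose $p_j\to\infty$ with $w_{p_j}(y)\log\log(1/d_{p_j})\to\infty$. By (13), $\log\log(1/d_{p_j})\ge\kappa^{-p_j}$ for large $j$. The balls with radii in $R\cap[d_{p_j},\Lambda^{-2p_j}]$ have measures in at least
$$N_R(d_{p_j})-Cp_j=(\log1/d_{p_j})^{1+o(1)}$$
dyadic intervals. Taking every third interval, select $M_j$ of these balls, with successive measure ratios at most $1/4$ and with $\log M_j\sim\log\log(1/d_{p_j})$. By Lemma 5(d), each has $\vartheta\le1-w_{p_j}(y)/2$.

Pass to a subsequence along which $M_j$ increases, $w_{p_j}(y)\log M_j\ge2j$, and the selected balls together form a sequence $V_1\supset V_2\supset\cdots$ with $\mu(V_{k+1})\le\mu(V_k)/4$. For $V_k$ in the $j$-th group put
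$$n_k=\lceil(\log M_j+j)/\mu(V_k)\rceil.$$
Then $n_{k+1}\ge2n_k$. Let $B_n=V_k$ for $n_k\le n<n_{k+1}$, so that $n\mu(B_n)\to\infty$. By (10),
$$\sum_n\mu(B_n)e^{-n\mu(B_n)}\le C+C\sum_jM_je^{-\log M_j-j}<\infty,$$
whereas
$$\sum_n\frac{\Psi(n\vartheta(r_n)\mu(B_n))}n\ge c\sum_j\exp\big(\tfrac12w_{p_j}(y)\log M_j-j\big)=\infty.$$
By C(i), $\mu(H)=0$.

It remains to describe the exceptional set. The set where the supremum in (D) exceeds a given number is open and contains all periodic points. These are dense and countable, and $X$ has no isolated points by (13). So the nonperiodic points failing (D) form a residual set.

Each such point has $d_p\le e^{-p^2}$ for infinitely many $p$. For large such $p$, the contraction $T_y^{-p}$ maps the closed ball of radius $d_p$ about $y$ into itself. Thus $y$ lies within $e^{-p^2}$ of a fixed point of $T^p$. Since $\sum_pC^pe^{-sp^2}<\infty$ for every $s>0$, (G4) gives Hausdorff dimension zero. ∎

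## 6. Young towers and sharpness of the mixing rate

### Non-uniformly expanding maps

Let $(\Delta,F,\mu_\Delta)$ be a mixing expanding Young tower [Y] whose return time has tail $O(n^{-\beta})$ for some $\beta>1$. Suppose $\pi:\Delta\to X$ satisfies $\pi F=T\pi$ and $\pi_*\mu_\Delta=\mu$. Suppose also that, for some $\kappa<1$, we have $\rho(\pi z,\pi z')\le C\kappa^j$ whenever $z$ and $z'$ have the same itinerary up to their $j$-th return to the base.

**Corollary 6.** *Suppose $\mu(\partial_sB(y,r))\le Cs^a$ for some $a>0$ and all $r,s>0$. Then the conclusions of Theorem A hold for every nested sequence of balls centred at $y$.*

*Proof.* Work on the tower, with $\mathcal F$ generated by the standard partition. Young's decay of correlations theorem [Y] gives
$$|\operatorname{Cov}(\psi,\chi\circ F^g)|\le Cg^{1-\beta}\|\psi\|_{\rm Lip}\|\chi\|_\infty .$$
Let $\mathcal L$ be the transfer operator of $\mu_\Delta$, and let $U\in\mathcal F_0^k$. The function $\mathcal L^k\mathbf 1_U$ is at most $1$. On each partition element it is a sum of inverse Jacobians over a fixed set of branches. Bounded distortion therefore bounds its Lipschitz norm uniformly. Hence $\alpha(g)=O(g^{1-\beta})$.

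Choose $\varepsilon$ with $\beta(1-2\varepsilon)>1$, and put $h=n^{1-2\varepsilon}$. Let $B'$ be the union of the atoms of $\mathcal F_0^{g_n}$ that meet $\pi^{-1}B$. The probability of visiting a column of height greater than $h$ by time $2n$ is $O(h^{1-\beta}+nh^{-\beta})=O(n^{-c})$.

On any other orbit, each time interval $[i,i+g_n]$ with $i\le n$ contains at least $n^\varepsilon/2$ returns. A visit to $B'\setminus\pi^{-1}B$ at time $i$ then projects into $\partial_sB$, where $s=C\kappa^{n^\varepsilon/2}$. The total error is $O(n^{-c}+ns^a)$, so $\pi^{-1}B$ is $n$-approximable for large $n$. ∎

For interval maps, the hypothesis on $\partial_s$ holds at every centre whenever the invariant density lies in some $L^p$ with $p>1$. This includes mixing Benedicks–Carleson quadratic maps, and Liverani–Saussol–Vaienti maps with an absolutely continuous invariant probability.

Suppose in addition that conditions (A1) and (A2) of [HKKP] hold. Condition (A1) is exponential decay of correlations for BV against $L^\infty$. Condition (A2) includes $\mu(B_n)\to0$ and
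$$\sum_{1\le j\le n^s}\mu(B_n\cap T^{-j}B_n)=O(n^{-1-c})\quad\text{for some }s,c>0.$$
When $n\mu(B_n)\ge1$, these give $\mu_{B_n}(\tau_{B_n}\le k)\le k\mu(B_n)+O(n^{-c})$ for all $k$. So (1) holds with index $1$, and $n\mu(B_n)$ decides $(B_n)$. This is the exact Robbins–Siegmund dichotomy for these maps, with no monotonicity assumption on $n\mu(B_n)$.

### Theorem A(i) fails at the rate $1/\log n$

Let $\xi_{k,i}$, for $k\ge2$ and $i\in\mathbb Z$, be independent Bernoulli variables with success probability $2^{-k}k^{-2}$. A success *blocks* the times $i,\dots,i+2^k-1$. Put $Z_i=1$ if time $i$ is blocked, and otherwise let $Z_i$ be an independent uniform variable on $[0,1]$. This process is stationary and ergodic. Take $\mathcal F=\sigma(Z_0)$.

Delete the blocks containing both $0$ and $g$. Then the process up to time $0$ becomes independent of the process from time $g$ on. Such a block exists with probability at most $\sum_{2^k>g}k^{-2}$. Hence $\alpha(g)=O(1/\log g)$.

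Let $B_n=\{Z_0<n^{-1/2}\}\in\mathcal F$. A single block covers $[1,n]$ with probability at least $c/\log n$. So $q_n\ge c/\log n$, and the series in Theorem A(i) diverges.

On the other hand, a given time is blocked with probability at most $\sum_{k\ge2}k^{-2}<1$. By the ergodic theorem, $[1,n]$ eventually contains at least $cn$ unblocked times. Conditionally on $\xi$, the probability that $\tau_{B_n}>n$ is then at most $e^{-c\sqrt n}$. By Borel–Cantelli, $\mu(H)=1$. So $\varepsilon$ cannot be taken to be $0$ in (M).
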